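\documentclass[12pt]{article}
\usepackage[a4paper, margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\tr}{tr}
\newcommand{\F}{\mathbb{F}}

\begin{document}
\title{Expansion over matrix rings by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short self-contained proof of the following results of Demiro\u{g}lu Karabulut, Koh, Pham, Shen and Vinh, and of the three-set estimates behind them.
\begin{itemize}
\item Every $A\subset M_2(\F_q)$ with $|A|\gg q^{7/2}$ satisfies $|A+AA|,\ |A(A+A)|\gg q^4$.
\item Every $A\subset SL_2(\F_q)$ with $|A|\gg q^{5/2}$ satisfies $|A+AA|,\ |A(A+A)|\gg q^4$.
\end{itemize}
The original proof depends on Weil's bound for Kloosterman sums, on spectral graph theory, and on the representation theory of $SL_2(\F_q)$. We replace all three by the Cauchy--Schwarz inequality and two counts: the points of $SL_2(\F_q)$ on a hyperplane, and the eigenlines of a $2\times 2$ matrix.
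\end{abstract}

\section{Introduction}
Let $q$ be an odd prime power and let $M_2(\F_q)$ be the ring of $2\times2$ matrices over the field $\F_q$. For sets $A,B,C$ in this ring, we denote by $A+BC$ and $A(B+C)$ the images of $A\times B\times C$ under $x+yz$ and $x(y+z)$. We use the terminology of \cite{KKPSV}.
\bigskip
\begin{definition}
Let $R$ be $M_2(\F_q)$ or $SL_2(\F_q)$. A polynomial $f$ is a moderate expander over $R$ with exponent $\varepsilon>0$ if $|f(A,\ldots,A)|\gg q^4$ whenever $A\subset R$ and $|A|\gg q^{-\varepsilon}|R|$.
\end{definition}
The notation $U\gg V$ means that $U\ge cV$ for a constant $c>0$. The constants in hypotheses are arbitrary, and those in conclusions depend on nothing else. The sets in our theorems are assumed to be non-empty.

Over $\F_q$ itself, $x+yz$ and $x(y+z)$ take $\gg q$ values on any set of size $\gg q^{2/3}$, by work of Shparlinski and of Vinh; see \cite{KKPSV} for the history. Over matrix rings, Ferguson, Hoffman, Luca, Ostafe and Shparlinski \cite{FHLOS} treated $(x+y)(z+t)$. Demiro\u{g}lu Karabulut, Koh, Pham, Shen and Vinh \cite{KKPSV} then showed that $x+yz$ and $x(y+z)$ are moderate expanders with exponent $1/2$ over both $M_2(\F_q)$ and $SL_2(\F_q)$.

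Our aim is to give a simpler proof of this result in its full form. It consists of the next four statements, which are Theorems 1.2 and 1.5 and Corollaries 1.3, 1.4, 1.6 and 1.7 of \cite{KKPSV}.
\bigskip
\begin{theorem}\label{main1}
If $A\subset M_2(\F_q)$ and $B,C\subset SL_2(\F_q)$, then
\[|A+BC|\gg \min\left\{q^4,\ q^3|A|,\ \frac{|A||B|^2|C|^2}{q^7},\ \frac{|B||C|}{q}\right\}.\]
\end{theorem}
\bigskip
\begin{corollary}\label{cor1}
Suppose that $A\subset SL_2(\F_q)$ and $|A|\gg q^{5/2}$, or that $A\subset M_2(\F_q)$ and $|A|\gg q^{7/2}$. Then $|A+AA|\gg q^4$.
\end{corollary}
\bigskip
\begin{theorem}\label{main2}
If $A,B\subset SL_2(\F_q)$, $C\subset M_2(\F_q)$ and $|B|,|C|\gg q^2$, then
\[|A(B+C)|\gg \min\left\{q^4,\ \frac{|A||B|^2|C|}{q^5},\ \frac{|A||B|}{q}\right\}.\]
\end{theorem}
\bigskip
\begin{corollary}\label{cor2}
Under either hypothesis of Corollary \ref{cor1}, we have $|A(A+A)|\gg q^4$.
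\end{corollary}

The proof in \cite{KKPSV} combines a sum estimate with a product estimate. The first comes from the expander mixing lemma and the spectrum of a Cayley graph \cite{D}, which is controlled by Weil's bound for Kloosterman sums. The second is quoted from Babai, Nikolov and Pyber \cite{BNP}. It builds on the work of Gowers \cite{G} and needs Frobenius' lower bound for the dimensions of representations of $SL_2(\F_q)$.

We keep the division into sums and products, but derive both estimates from one second moment inequality, Lemma \ref{moment}. Two observations make this possible.
\begin{itemize}
\item The elementary sum estimate is weaker than the one given by Weil's bound, but the trivial inequality $|BC|^2\ge|B||C|$ exactly makes up for the loss.
\item Over $\F_{q^2}$, a matrix $g\in SL_2(\F_q)$ has exactly two eigenlines unless $\det(I+g)=4$ or $\det(I-g)=4$. This reduces the product estimate to counting pairs of matrices whose difference has a given determinant, which is the count already needed for sums.
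\end{itemize}
The same lemma also supplies a step that is missing from the original proof of Theorem \ref{main2}; see Section \ref{disc}.

The method of Lemma \ref{moment} is not new. It is Thomason's codegree argument \cite{T}, which Koh, Lund, Xu and Yoo \cite{KLXY} used to bound point-sphere incidences without Kloosterman sums. For the family (I) below, the unweighted form of the lemma is essentially a four-dimensional case of their bound. For the family (II), it is a second moment of the kind used for pinned distances and for distances on spheres \cite{CEHIK,HIKR}. We have not found our proof of the product estimate in the literature.

For three arbitrary sets in $M_2(\F_q)$, the paper \cite{KKPSV} also obtains $\gg q^4$ values when $|A||B||C|$ exceeds a large multiple of $q^{11}$. Mohammadi, Pham and Wang \cite{MPW} lowered this to $q^{21/2}$, with $A\subset GL_2(\F_q)$ in the case of $A(B+C)$, and predicted the threshold $q^{10}$. See \cite{TV,XG} for larger matrices. The argument of \cite{MPW} uses the spectrum of a sum-product digraph. It recovers the corollaries over $M_2(\F_q)$, but not over $SL_2(\F_q)$. For completeness we note that the standard character sum argument of S\'ark\"ozy \cite{S} gives the predicted threshold. This supplement plays no part in the proofs of the statements above.
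\bigskip
\begin{theorem}\label{general}
If $A,B,C\subset M_2(\F_q)$, then
\[|A+BC|\gg\min\left\{q^4,\ \frac{|A||B||C|}{q^6}\right\}.\]
The same bound holds for $|A(B+C)|$ if at least half of the matrices in $A$ are invertible.
\end{theorem}

\section{Proofs of Theorems \ref{main1} and \ref{main2}}
The theorems are trivial for bounded $q$, so we assume that $q$ is large. We shall prove the following two estimates. The first is the theorem of Babai, Nikolov and Pyber mentioned above.
\bigskip
\begin{theorem}\label{product}
If $X,Y\subset SL_2(\F_q)$, then $|XY|\gg\min\{q^3,\ |X||Y|/q^2\}$.
\end{theorem}
\bigskip
\begin{theorem}\label{sum}
If $X\subset SL_2(\F_q)$ and $Y\subset M_2(\F_q)$, then
\[|X+Y|\gg\min\left\{q|X|,\ \frac{|X|^2}{q},\ \frac{|X|^2|Y|}{q^3}\right\}.\]
\end{theorem}
For $t\ne0$, let $S_t$ be the set of matrices of determinant $t$. It is a coset of $S_1=SL_2(\F_q)$, so $|S_t|=q^3-q$. We begin with a classical count.
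\bigskip
\begin{lemma}\label{plane}
For $t\neq 0$, an affine hyperplane in $M_2(\F_q)$ contains at most $q^2+q$ points of $S_t$.
\end{lemma}
\begin{proof}
Write a matrix as a pair of columns $(u,v)$. After interchanging the columns if necessary, which replaces $t$ by $-t$, the hyperplane has an equation $\ell(u)+\det(w,v)=s$ with $\ell$ linear and $w\ne0$. For each of the $q^2-q$ vectors $u\notin\F_qw$, this equation and $\det(u,v)=t$ determine $v$. If $u=\lambda w$, the two equations give $\lambda^2\ell(w)+t=\lambda s$. As $t\ne0$, this holds for at most two values of $\lambda$, and each allows at most $q$ vectors $v$.
\end{proof}

Call a family $(H_y)_{y\in M_2(\F_q)}$ of subsets of a set $\Omega$ \emph{admissible} if
\[|\Omega|\le q^4,\qquad |H_y|=q^3-q,\qquad |H_y\cap H_{y'}|\le q^2+q\quad\text{for } y\ne y'.\]
We use two such families:
\begin{itemize}
\item[(I)] $\Omega=M_2(\F_q)$ and $H_y=S_t+y$, for a fixed $t\ne0$;
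\item[(II)] $\Omega=S_1\times\F_q$ and $H_y=\{(x,\det(x+y))\colon x\in S_1\}$.
\end{itemize}
In (I), $|H_y\cap H_{y'}|$ counts the $x\in S_t$ with $\det(x+y-y')=\det x$. In (II), it counts the $x\in S_1$ with $\det(x+y)=\det(x+y')$. Both equations are affine in $x$, with the non-zero linear part $h_{22}x_{11}-h_{21}x_{12}-h_{12}x_{21}+h_{11}x_{22}$, where $h=y-y'$. So both families are admissible by Lemma \ref{plane}.
\bigskip
\begin{lemma}\label{moment}
Let $(H_y)$ be an admissible family.
\begin{itemize}
\item[(a)] For non-negative functions $f$ on $\Omega$ and $w$ on $M_2(\F_q)$, with norms taken in counting measure,
\[\sum_y w(y)\sum_{z\in H_y}f(z)\le\frac{\|f\|_1\|w\|_1}{q}+\|f\|_2\sqrt{q^3\|w\|_2^2+2q\|w\|_1^2}.\]
\item[(b)] Let $P\subset\Omega$, $\emptyset\ne Y\subset M_2(\F_q)$ and $k>0$. If $\sum_{y\in Y}|H_y\cap P|\ge k|Y|$, then
\[|P|\gg\min\left\{qk,\ \frac{k^2}{q},\ \frac{k^2|Y|}{q^3}\right\}.\]
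In particular, $|P|\gg qk$ when $k,|Y|\gg q^2$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $W=\|w\|_1$ and $n(z)=\sum_{y\colon z\in H_y}w(y)$. Expanding the square gives
\begin{align*}
\sum_{z\in\Omega}\left(n(z)-\frac Wq\right)^2
&\le q^3\|w\|_2^2+(q^2+q)W^2-2(q^2-1)W^2+q^2W^2\\
&\le q^3\|w\|_2^2+2qW^2.
\end{align*}
The left side of (a) equals $\|f\|_1W/q+\sum_z f(z)(n(z)-W/q)$, so (a) follows from the Cauchy--Schwarz inequality. For (b), apply (a) to the indicator functions of $P$ and $Y$ and divide by $|Y|$. We get
\[k\le |P|/q+\sqrt{2q|P|}+\sqrt{q^3|P|/|Y|},\]
and one of the three terms is at least $k/3$.
\end{proof}

\paragraph{Proof of Theorem \ref{sum}:}
Apply Lemma \ref{moment}(b) to the family (I), with $t=1$, $P=X+Y$ and $k=|X|$. $\square$

\paragraph{Proof of Theorem \ref{product}:}
Each $g\in SL_2(\F_q)$ permutes the $q^2+1$ lines through the origin in the plane over $\F_{q^2}$. Let $\pi_g$ be its real permutation matrix. The lines spanned by a vector with entries in $\F_q$ form an invariant set, and so do the remaining lines. Let $Q$ be the orthogonal projection onto the span of the indicator functions of these two sets. Then $\tr Q=2$ and $\pi_gQ=Q=Q\pi_g$. Hence the matrices $T_g=\pi_g-Q$ satisfy
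\[T_gT_h=T_{gh},\qquad T_g^{\mathsf T}=T_{g^{-1}},\qquad \tr T_g=\#\{\text{eigenlines of }g\}-2.\]
The matrix $g$ has two eigenlines if $\tr g\ne\pm2$, it has $q^2+1$ if $g=\pm I$, and otherwise it has one. Since $\det(g\pm h)=2\pm\tr(g^{-1}h)$, it follows that
\begin{equation}\label{gram}
\langle T_g,T_h\rangle=\tr T_{g^{-1}h}=q^2\,\mathbf 1_{h=\pm g}-\mathbf 1_{\det(g+h)=4}-\mathbf 1_{\det(g-h)=4}.
\end{equation}
Here $\langle M,N\rangle=\tr(M^{\mathsf T}N)$ is the entrywise inner product. Its norm satisfies $\|MN\|\le\|M\|\|N\|$, by the Cauchy--Schwarz inequality in each entry.

Let $r(g)$ be the number of pairs $(x,y)\in X\times Y$ with $xy=g$. Put
\[m=\sum_g r(g)=|X||Y|,\qquad E=\sum_g r(g)^2,\qquad N_\pm=\sum_{\det(g\pm h)=4}r(g)r(h).\]
We have $\sum_g r(g)T_g=\big(\sum_{x\in X}T_x\big)\big(\sum_{y\in Y}T_y\big)$. Expanding each of the three norms by \eqref{gram}, we obtain
\begin{equation}\label{energy}
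q^2E-N_+-N_-\le\Big\|\sum_g r(g)T_g\Big\|^2\le\Big\|\sum_{x\in X}T_x\Big\|^2\,\Big\|\sum_{y\in Y}T_y\Big\|^2\le 2q^2|X|\cdot2q^2|Y|.
\end{equation}
We may assume that $q\ge40$ and $|XY|\le q^3/40$. Then $m^2\le|XY|E\le q^3E/40$ by the Cauchy--Schwarz inequality. Lemma \ref{moment}(a) for the family (I), with $t=4$, $f=r$ and $w(y)=r(\mp y)$, gives
\[N_\pm\le\frac{m^2}{q}+\sqrt{E\,(q^3E+2qm^2)}\le\left(\frac1{40}+\sqrt{\frac3{40}}\right)q^2E\le\frac{q^2E}{3}.\]
Now \eqref{energy} shows that $E\le12q^2m$. Therefore $|XY|\ge m^2/E\ge m/(12q^2)$. $\square$

\paragraph{Proof of Theorem \ref{main1}:}
Apply Theorem \ref{sum} with $X=BC$ and $Y=A$. Its middle term is at least $|B||C|/q$, because $|BC|\ge\max\{|B|,|C|\}$. By Theorem \ref{product}, the other two terms satisfy
\[q|BC|\gg\min\left\{q^4,\ \frac{|B||C|}{q}\right\},\qquad
\frac{|BC|^2|A|}{q^3}\gg\min\left\{q^3|A|,\ \frac{|A||B|^2|C|^2}{q^7}\right\}.\quad\square\]

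\paragraph{Proof of Theorem \ref{main2}:}
For $t\ne0$, let $D_t=(B+C)\cap S_t$. Theorem \ref{product}, applied to $A$ and $D_tg^{-1}$ for any $g\in S_t$, gives $|AD_t|\gg\min\{q^3,|A||D_t|/q^2\}$. Let $L$ be the set of $t\ne0$ with $|A||D_t|\ge q^5$, and let $D$ be the union of the $D_t$ with $t\notin L\cup\{0\}$. The sets $AD_t\subset S_t$ are disjoint, so
\begin{equation}\label{split}
|A(B+C)|\gg q^3|L|+\frac{|A||D|}{q^2}.
\end{equation}
Every pair $(b,c)\in B\times C$ satisfies $b+c\in D$ or $\det(b+c)\in L\cup\{0\}$. In each of the two resulting cases we use Lemma \ref{moment}(b) with $Y=C$ and $k=|B|/2$.

{\bf Case 1:} At least half of the pairs satisfy $b+c\in D$. The family (I), with $t=1$ and $P=D$, gives $|D|\gg q|B|$.

{\bf Case 2:} At least half of the pairs satisfy $\det(b+c)\in L\cup\{0\}$. The family (II), with $P=B\times(L\cup\{0\})$, gives $|B|(|L|+1)\gg q|B|$. As $q$ is large, $|L|\gg q$.

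In either case \eqref{split} yields $|A(B+C)|\gg\min\{q^4,|A||B|/q\}$, which implies the theorem. $\square$

\section{Proofs of Corollaries \ref{cor1} and \ref{cor2}}
For $A\subset SL_2(\F_q)$, take $B=C=A$ in Theorems \ref{main1} and \ref{main2}.

Now let $A\subset M_2(\F_q)$ with $|A|\gg q^{7/2}$, where again $q$ may be assumed large. There are fewer than $2q^3$ singular matrices, so $A'=A\cap S_t$ has size $\gg q^{5/2}$ for some $t\ne0$. Fix $g\in S_t$. Then $X=g^{-1}A'$ and $Y=A'g^{-1}$ lie in $SL_2(\F_q)$, and
\[g^{-1}(A'+A'A')g^{-1}=g^{-1}A'g^{-1}+XY,\qquad g^{-1}A'(A'+A')g^{-1}=X(Y+Y).\]
These sets have size $\gg q^4$ by Theorems \ref{main1} and \ref{main2}, respectively. $\square$

\section{Proof of Theorem \ref{general}}
For $X,Y,Z,W\subset M_2(\F_q)$, let $N$ count the solutions of $xy=z+w$ in $X\times Y\times Z\times W$. Fix a non-trivial additive character $\psi$ of $\F_q$ and write $e(x)=\psi(\tr x)$. By orthogonality,
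\[N=q^{-4}\sum_{\xi\in M_2(\F_q)}F(\xi)\sum_{z\in Z}e(-\xi z)\sum_{w\in W}e(-\xi w),\qquad F(\xi)=\sum_{x\in X,\,y\in Y}e(\xi xy).\]
For $\xi\ne0$, the kernel of $x\mapsto\xi x$ has at most $q^2$ elements, so
\[|F(\xi)|^2\le|Y|\sum_{y\in M_2(\F_q)}\Big|\sum_{x\in X}e(\xi xy)\Big|^2
=q^4|Y|\cdot\#\{(x,x')\in X^2\colon\xi x=\xi x'\}\le q^6|X||Y|.\]
The Cauchy--Schwarz inequality and Parseval's identity for $Z$ and $W$ now give
\[\left|N-\frac{|X||Y||Z||W|}{q^4}\right|\le q^3\sqrt{|X||Y||Z||W|}.\]
For the first assertion, take $(X,Y,Z,W)=(B,\,C,\,A+BC,\,-A)$. For the second, discard the singular matrices of $A$ and take $(A^{-1},\,A(B+C),\,B,\,C)$. Let $m=|A||B||C|$ and let $n$ be the size of the image in question. In both cases
\[m\le N\le mn/q^4+q^3\sqrt{mn},\]
and so $n\gg\min\{q^4,m/q^6\}$. $\square$

If $|A||B||C|\ge4q^{11}$, then $|A|\ge4q^3$, so at least half of the matrices in $A$ are invertible. Thus Theorem \ref{general} contains Theorems 1.8 and 1.9 of \cite{KKPSV}.

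\section{Discussions}\label{disc}
Weil's bound removes the term $|X|^2/q$ from Theorem \ref{sum}; this is the auxiliary Theorem 2.2 of \cite{KKPSV}. The difference matters only when $|X|<q^2$, and we neither need nor recover that refinement. A product estimate, on the other hand, cannot be avoided: Theorem \ref{main1} with $|A|=1$ already says that $|BC|\gg q^3$ when $|B||C|\gg q^5$.

The inequality $\|MN\|\le\|M\|\|N\|$ also drives the well-known Fourier proof of Theorem \ref{product}. There it is applied in every irreducible representation, and combined with the Plancherel formula and Frobenius' bound. We apply it once, to the explicit matrices $T_g$. The classical count of fixed points of a M\"obius transformation, in the form \eqref{gram}, takes the place of that theory.

Finally, the proof of Theorem \ref{main2} in the arXiv version of \cite{KKPSV} ends by passing from
\[\sum_{t\ne0}\min\left\{q^3,\ \frac{|A||D_t|}{q^2}\right\}\qquad\text{to}\qquad\min\left\{q^4,\ \frac{|A|}{q^2}\sum_{t\ne0}|D_t|\right\}.\]
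This is not valid for arbitrary sets $D_t\subset S_t$. If $A=SL_2(\F_q)$, about $\sqrt q$ of the $D_t$ equal $S_t$, and the others are empty, then the two expressions have orders $q^{7/2}$ and $q^4$. One has to know that $B+C$ is not concentrated on a few determinants. The family (II) provides this, and it disposes of the singular matrices in $B+C$ at the same time.

\end{document}
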